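\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\rule{1ex}{1ex}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dt}{\delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\nKL}{\mathbf{n}_{KL}}
\newcommand{\KL}{K\!\shortmid\!L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the $h^{1/2}$-error estimate for the upwind Finite Volume scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary. } We give a short proof of a theorem of Merlet and Vovelle: for linear advection by a Lipschitz divergence-free speed in $\R^d$ and for $BV$ data, the $L^1$-error of the upwind scheme on an unstructured mesh is of order $h^{1/2}$. One argument covers both the strict CFL condition and, for time-independent speeds, the sharp one. It also improves the constants.

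\section{Introduction}\label{s1}

The upwind scheme is the basic Finite Volume discretization of a transport equation. On a mesh of size $h$, it spreads a discontinuity over a layer of width about $h^{1/2}$, so one expects an $L^1$-error of that order for $BV$ data. Kuznetsov~\cite{Kuz76} proved this on cartesian grids, and the order cannot be improved \cite{TT95,Sab97}. His argument needs a bound on the total variation of the approximate solution, which may fail on other meshes \cite{Des04}. There, the classical theory for scalar conservation laws gives only the order $h^{1/4}$ \cite{CCL94,Vil94,EGH00}.

For linear equations and $H^1$ data, the order $h^{1/2}$ is known in $L^2$ \cite{JP86,VV03,Mer07}. The $h^{1/2}$-estimate in $L^1$ for $BV$ data is due to Merlet and Vovelle~\cite{MV07}. Delarue and Lagouti\`ere~\cite{DL11} found a second proof for time-independent speeds, which need not be divergence-free. It represents the scheme by a Markov chain and uses a concentration inequality for martingales. Aguillon and Boyer~\cite{AB18} extended the estimate to problems with boundary data.
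\medskip

In this paper we reprove the theorem of \cite{MV07} in full. As in that work, the co-area formula reduces the question to a datum $\mathbf{1}_A$. The simplification comes from two points.
\medskip

{\it 1.} We replace $\mathbf{1}_A$ by a mollification $f$, and use $f$ both as the datum of the scheme and, transported by the flow, as the test function. The inequality
\begin{equation}\label{key}
|a-b|\leq a+b-2ab,\qquad a,b\in[0,1],
\end{equation}
then bounds the $L^1$-error by the scalar product of the exact and approximate solutions and by their common mass. This removes the auxiliary cartesian mesh of \cite{MV07}, the test function built on the distance to $\partial A$, the count of the cells near the moving boundary, and the $BV$-stability of the projection on the mesh.
\medskip

{\it 2.} Since the scheme now starts from a smooth datum, its first time increment is small in $L^2$. For a time-independent speed, so are all the others. This remark replaces the separate proof that \cite{MV07} gives under the sharp CFL condition.
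\medskip

Several ingredients are borrowed. Bounding the consistency error by the numerical dissipation is the energy method of \cite{VV03,MV07}. From \cite{MV07} we also take the observation that the $L^1$-error controls the loss of energy, and the idea of applying the stability of the scheme to its time increments (done there in $L^1$). Inequality~\eqref{key} is an equality when $a\in\{0,1\}$, and in that form it appears in Ledoux's semigroup proof of Buser's inequality~\cite{Led94}. We use no result of these papers. Only textbook facts on flows and $BV$ functions are quoted without proof.
\medskip

The rest of this introduction presents the problem, the scheme, the result and the idea of the proof. Section~\ref{s2} collects classical facts. Section~\ref{s3} tests the scheme against the exact solution, Section~\ref{s4} gives the Energy estimate, and Section~\ref{s5} concludes.

\subsection*{Notations}

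We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^d)$. The space $BV(\R^d)$ consists of the $g\in L^1(\R^d)$ whose gradient $Dg$ is a finite measure. We set $\|g\|_{TV}:=|Dg|(\R^d)$ and $\Per(A):=|D\mathbf{1}_A|(\R^d)$. The closed ball of center $x$ and radius $r$ is $B(x,r)$. The oscillation of a function on a set is its supremum minus its infimum there.

\subsection{The linear advection equation}

Let $V\in W^{1,\infty}(\R^d\times\R_+,\R^d)$ with $\dv V=0$, and consider
\begin{equation}\label{PB}
\partial_s u+\dv(Vu)=0\quad\mbox{in }\R^d\times\R_+,\qquad u(\cdot,0)=u_0.
\end{equation}
Let $X(\cdot,s)$ be the inverse of the flow of $V$ from time $0$ to time $s$. By the method of characteristics, the weak solution of \eqref{PB} is $u(x,s)=u_0(X(x,s))$. By Liouville's theorem, $X(\cdot,s)$ preserves the Lebesgue measure. Fix $T>0$, and let $C_0\geq1$ be any constant such that
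\begin{equation}\label{lipX}
|X(x,s)-X(y,\sigma)|\leq C_0\,(|x-y|+|s-\sigma|),\qquad x,y\in\R^d,\quad s,\sigma\in[0,T].
\end{equation}
Gronwall's lemma provides one that depends only on $T$, $d$ and $\|V\|_{W^{1,\infty}}$. The constant called $C_0$ in \cite{MV07} satisfies \eqref{lipX}.

\subsection{Finite Volume scheme}

The hypotheses are those of \cite{MV07}. The mesh $\mathcal{T}$ covers $\R^d$ by closed connected polyhedra with disjoint interiors, and $h$ is the supremum of their diameters. The interface $\KL$ of two neighboring cells lies in a hyperplane, with unit normal $\nKL$ pointing out of $K$. For some $\alpha>0$,
\begin{equation}\label{mesh}
|K|\geq\alpha h^d,\qquad |\partial K|\leq\alpha^{-1}h^{d-1},\qquad\forall K\in\mathcal{T}.
\end{equation}
We identify a family $(w_K)_{K\in\mathcal{T}}$ with the function equal to $w_K$ on $K$.

Let $\dt>0$ be the time step and $t_n:=n\dt$. For neighbors $K,L$, we set
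$$
\Sigma^n_{KL}:=(\KL)\times[t_n,t_{n+1}],\qquad
a^n_{KL}:=\int_{\Sigma^n_{KL}}V\cdot\nKL,\qquad
b^n_{KL}:=\max(-a^n_{KL},0),
$$
and $a^n_{KL}=b^n_{KL}=0$ for all other pairs. Thus $b^n_{KL}$ is the net volume that enters $K$ from $L$ during one step. The upwind scheme reads
\begin{equation}\label{scheme}
u^0_K=\frac1{|K|}\int_Ku_0,\qquad
|K|\,(u^{n+1}_K-u^n_K)=\sum_Lb^n_{KL}(u^n_L-u^n_K),
\end{equation}
and $u_h(\cdot,s):=u^n$ for $t_n\leq s<t_{n+1}$. We assume the CFL conditions
\begin{equation}\label{CFL}
\sum_Lb^n_{KL}\leq(1-\xi)|K|\quad\mbox{for all }K,n,\qquad\quad\dt\leq c_0h,
\end{equation}
for some $\xi\in[0,1)$ and $c_0>0$.

\subsection*{Main result}

We fix a time $t=N\dt\leq T$, with $N\in\mathbb{N}$. The letter $C$ stands for constants that depend only on $d$ and on upper bounds for $\alpha^{-1}$, $c_0$ and $\|V\|_{W^{1,\infty}}$.

\begin{theorem}\label{thm}
Assume \eqref{mesh} and \eqref{CFL}, and that one of the following holds:
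\begin{itemize}
\item[(i)] $\xi>0$, in which case we set $\xi_*:=\xi$;
\item[(ii)] $V$ is independent of time, in which case we set $\xi_*:=1$.
\end{itemize}
Then, for every $u_0\in BV(\R^d)$,
\begin{equation}\label{main}
\|u(\cdot,t)-u_h(\cdot,t)\|_1\leq C\,C_0\,\|u_0\|_{TV}\left(\xi_*^{-1/2}\,t^{1/2}h^{1/2}+th+h\right).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~2 of \cite{MV07} assumes in addition that $h\leq c_1t$. It bounds the error by
$$
C\,C_0^{d+2}\,\|u_0\|_{TV}\left(\xi_*^{-1}\,t^{1/2}h^{1/2}+\xi_*^{-1/2}\,th\right),
$$
where $C$ may also depend on $c_1$. This follows from \eqref{main}, since then $h\leq c_1^{1/2}t^{1/2}h^{1/2}$, while $C_0\geq1$ and $\xi_*\leq1$.
\end{remark}

\subsection{Sketch of the proof of Theorem~\ref{thm}}

We ignore here the dependence on $t$, $\xi_*$ and $C_0$. Let $f$ be the mollification of $\mathbf{1}_A$ at a scale $\eps\geq h$. Let $v$ and $w$ be the exact and approximate solutions with datum $f$, and $E$ their $L^1$-distance at time $t$. By \eqref{key}, $E$ is controlled by $\int f(1-f)\leq\eps\Per(A)$ and by the variation of $\langle v,w\rangle$ in time. Up to lower order terms, this variation is at most $(JB)^{1/2}$ (Lemma~\ref{lemweak}). Here $J$ is a weighted sum of the squared jumps of $w$, and $B\lesssim h\Per(A)/\eps$. The Energy estimate (Lemma~\ref{lemenergy}) gives $J\lesssim E+B$. Hence $E\lesssim(\eps+h/\eps)\Per(A)$, and we take $\eps\simeq h^{1/2}$.

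\section{Classical results}\label{s2}

From \eqref{mesh} we have
\begin{equation}\label{geom}
h\,|\partial K|\leq C|K|,\qquad\sum_Lb^n_{KL}\leq\|V\|_\infty\,\dt\,|\partial K|\leq C\,\frac{\dt}{h}\,|K|.
\end{equation}
Since $\dv V=0$, we have $\sum_La^n_{KL}=0$, and moreover $a^n_{KL}=b^n_{LK}-b^n_{KL}$. Set $m^n_{KL}:=b^n_{KL}$ for $L\neq K$ and $m^n_{KK}:=|K|-\sum_Lb^n_{KL}$. These numbers are nonnegative by \eqref{CFL}, and
\begin{equation}\label{bistoch}
\sum_Lm^n_{KL}=\sum_Lm^n_{LK}=|K|,\qquad\quad u^{n+1}_K=\frac1{|K|}\sum_Lm^n_{KL}u^n_L.
\end{equation}

\begin{lemma}\label{lemstab}
The linear maps $u_0\mapsto u^0$ and $u^n\mapsto u^{n+1}$ preserve the integral and the property of taking values in $[0,1]$. They increase neither the $L^1$-norm nor the $L^2$-norm.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lemstab}]
By \eqref{bistoch}, $u^{n+1}_K$ is a convex combination of the $u^n_L$. For $p=1,2$, Jensen's inequality gives $\|u^{n+1}\|_p^p\leq\sum_{K,L}m^n_{KL}|u^n_L|^p=\|u^n\|_p^p$. Likewise $\int u^{n+1}=\sum_{K,L}m^n_{KL}u^n_L=\int u^n$. The same argument applies to the cell averages $u^0_K$.
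\end{proof}

We shall also need two standard facts on a function $g\in BV(\R^d)$, the bound on translations and the co-area formula (see \cite[Chapter~3]{AFP00}):
\begin{equation}\label{BV}
\|g(\cdot+y)-g\|_1\leq|y|\,\|g\|_{TV},\qquad\quad\|g\|_{TV}=\int_\R\Per(\{g>\eta\})\,d\eta.
\end{equation}

\section{Weak Formulation}\label{s3}

Let $f:\R^d\to[0,1]$ be Lipschitz and integrable. We denote by $v(x,s):=f(X(x,s))$ the exact solution with datum $f$, and we set $v^n:=v(\cdot,t_n)$. We denote by $(w^n)$ the solution of \eqref{scheme} with the same datum. All these functions take values in $[0,1]$, and each $v^n$ and $w^n$ has integral $\int f$. In particular $\sum_Kw^n_K<\infty$ by \eqref{mesh}, which justifies the rearrangements of sums below.

We measure the regularity of $f$ by
$$
\omega(x):=\mbox{oscillation of $f$ on }B(x,r),\qquad r:=(2+c_0)\,C_0\,h,
$$
and we assume that $\omega\in L^1(\R^d)$. For $0\leq n<N$, and for $n=0$ in any case, set
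$$
\omega^n_K:=\inf_{x\in K}\omega(X(x,t_n)).
$$
Let $x\in K$. By \eqref{lipX}, $X$ maps $K\times[t_n,t_{n+1}]$ into $B(X(x,t_n),r)$ when $n<N$. Also $K\cup L\subset B(x,r)$ for each neighbor $L$ of $K$. Therefore
\begin{gather}
\mbox{the oscillation of $v$ on $K\times[t_n,t_{n+1}]$ is at most $\omega^n_K$},\qquad n<N,\label{osc1}\\
|f-w^0_K|\leq\omega^0_K\ \mbox{ on }K,\qquad|w^0_L-w^0_K|\leq\omega^0_K\ \mbox{ for each neighbor $L$ of $K$}.\label{osc2}
\end{gather}
Since $X(\cdot,t_n)$ preserves the measure, $\sum_K|K|(\omega^n_K)^p\leq\|\omega\|_p^p$ for $p=1,2$. With \eqref{geom}, this gives
\begin{equation}\label{osc3}
\sum_K|K|\,\omega^n_K\leq\|\omega\|_1,\qquad\quad\sum_{K,L}b^n_{KL}(\omega^n_K)^2\leq C\,\frac{\dt}{h}\,\|\omega\|_2^2.
\end{equation}
Finally, we define
$$
J_n:=\sum_{K,L}b^n_{KL}(w^n_L-w^n_K)^2,\qquad J:=\sum_{n=0}^{N-1}J_n,\qquad B:=\frac th\,\|\omega\|_2^2.
$$

\begin{lemma}\label{lemweak}
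We have
$$
\left|\langle v^N,w^N\rangle-\langle f,w^0\rangle\right|\leq C\,(JB)^{1/2}+C\,t\,\|\omega\|_1.
$$
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lemweak}]
Fix $n<N$, and let $v^n_K$ be the mean of $v^n$ over $K$. The function $v$ is Lipschitz and solves \eqref{PB}, so the divergence theorem on $K\times[t_n,t_{n+1}]$ gives
\begin{equation}\label{exact}
|K|\,(v^{n+1}_K-v^n_K)=-\sum_LF_{KL},\qquad F_{KL}:=\int_{\Sigma^n_{KL}}v\,V\cdot\nKL=-F_{LK}.
\end{equation}
Orient each interface as a pair $(K,L)$ with $a^n_{KL}\leq0$, choosing arbitrarily when $a^n_{KL}=0$. Then $b^n_{KL}=-a^n_{KL}$ and $b^n_{LK}=0$. We write $\sum'$ for the sum over these pairs. By \eqref{scheme} and \eqref{exact},
\begin{align*}
\langle v^{n+1},w^{n+1}\rangle-\langle v^n,w^n\rangle
&=\sum_K|K|\,(w^{n+1}_K-w^n_K)\,v^{n+1}_K+\sum_K|K|\,(v^{n+1}_K-v^n_K)\,w^n_K\\
&={\sum}'(w^n_L-w^n_K)\left(F_{KL}-a^n_{KL}v^{n+1}_K\right)\\
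&={\sum}'(w^n_L-w^n_K)\int_{\Sigma^n_{KL}}(v-v^{n+1}_K)\,V\cdot\nKL.
\end{align*}
On $\Sigma^n_{KL}$ we have $|v-v^{n+1}_K|\leq\omega^n_K$ by \eqref{osc1}. On the same set, $V\cdot\nKL$ differs from its mean by at most $Ch$, because $V$ is Lipschitz and $\dt\leq c_0h$. The last integral is thus at most $\omega^n_K\,(b^n_{KL}+Ch\,\dt\,|\KL|)$ in absolute value. Using $|w^n_L-w^n_K|\leq1$ and $h|\partial K|\leq C|K|$ in the second term, we obtain
$$
\left|\langle v^{n+1},w^{n+1}\rangle-\langle v^n,w^n\rangle\right|
\leq\sum_{K,L}b^n_{KL}\,|w^n_L-w^n_K|\,\omega^n_K+C\,\dt\sum_K|K|\,\omega^n_K.
$$
Now sum over $n<N$, apply the Cauchy-Schwarz inequality in $(n,K,L)$ to the first term, and use \eqref{osc3}.
\end{proof}

\section{Energy Estimate}\label{s4}

Hypotheses (i) and (ii) of Theorem~\ref{thm} are used only in the next lemma.

\begin{lemma}\label{lemenergy}
We have
$$
\xi_*\,J\leq\|w^0\|_2^2-\|w^N\|_2^2+CB.
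$$
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lemenergy}]
We may replace $b^n_{KL}$ by $m^n_{KL}$ in the definition of $J_n$. Expanding the square and using \eqref{bistoch}, we find
$$
J_n=2\|w^n\|_2^2-2\langle w^n,w^{n+1}\rangle=\|w^n\|_2^2-\|w^{n+1}\|_2^2+\|w^{n+1}-w^n\|_2^2.
$$
Hence
\begin{equation}\label{energy}
J=\|w^0\|_2^2-\|w^N\|_2^2+\sum_{n=0}^{N-1}\|w^{n+1}-w^n\|_2^2.
\end{equation}
By \eqref{scheme}, the Cauchy-Schwarz inequality and \eqref{CFL},
\begin{equation}\label{incr}
\|w^{n+1}-w^n\|_2^2=\sum_K\frac1{|K|}\Big(\sum_Lb^n_{KL}(w^n_L-w^n_K)\Big)^2\leq(1-\xi)\,J_n.
\end{equation}
In case (i), the last sum in \eqref{energy} is therefore at most $(1-\xi)J$, and the lemma follows.

In case (ii), the map $w^n\mapsto w^{n+1}$ does not depend on $n$, so it sends each increment $w^{n+1}-w^n$ to the next one. By Lemma~\ref{lemstab}, \eqref{incr}, \eqref{osc2} and \eqref{osc3},
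$$
\|w^{n+1}-w^n\|_2^2\leq\|w^1-w^0\|_2^2\leq J_0\leq C\,\frac{\dt}{h}\,\|\omega\|_2^2.
$$
The last sum in \eqref{energy} is then at most $CB$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{s5}

Let $R$ be the linear operator that maps a datum $u_0\in L^1(\R^d)$ to the error $u(\cdot,t)-u_h(\cdot,t)$. By Lemma~\ref{lemstab} and the invariance of the measure, $\|Ru_0\|_1\leq2\|u_0\|_1$. We first bound the error for a smooth datum, by a quantity that resembles the Modica-Mortola approximation of the perimeter \cite{Mod87}.

\begin{proposition}\label{prop}
For $f$ and $\omega$ as in Section~\ref{s3},
$$
\|Rf\|_1\leq4\int_{\R^d}f(1-f)+C\,\frac{t}{\xi_*h}\,\|\omega\|_2^2+C\,(1+t)\,\|\omega\|_1.
$$
\end{proposition}

\begin{proof}[\bf Proof of Proposition~\ref{prop}]
Set $E:=\|Rf\|_1=\|v^N-w^N\|_1$, which is finite. We integrate \eqref{key} with $a=v^N$ and $b=w^N$. Since both functions have integral $\int f$,
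$$
\frac E2\leq\int f-\langle v^N,w^N\rangle
=\int f(1-f)+\langle f,f-w^0\rangle+\left(\langle f,w^0\rangle-\langle v^N,w^N\rangle\right).
$$
By \eqref{osc2} and \eqref{osc3}, $\langle f,f-w^0\rangle\leq\|\omega\|_1$. So Lemma~\ref{lemweak} gives
\begin{equation}\label{almost}
\frac E2\leq\int f(1-f)+C\,(JB)^{1/2}+C\,(1+t)\,\|\omega\|_1.
\end{equation}
Next, $\|w^0\|_2\leq\|f\|_2=\|v^N\|_2$, whence
$$
\|w^0\|_2^2-\|w^N\|_2^2\leq\langle v^N+w^N,v^N-w^N\rangle\leq2E.
$$
Lemma~\ref{lemenergy} now gives $\xi_*J\leq2E+CB$. By Young's inequality and $\xi_*\leq1$, the middle term of \eqref{almost} is at most $E/4+CB/\xi_*$. We absorb $E/4$ in the left-hand side.
\end{proof}

\subsection*{Characteristic functions}

Let $A$ be a set of finite measure and finite perimeter. Fix a smooth function $\rho\geq0$ of integral $1$, supported in $B(0,1)$. For $\eps\geq r$, set $\rho_\eps:=\eps^{-d}\rho(\cdot/\eps)$ and $f:=\rho_\eps\star\mathbf{1}_A$. We have $f(1-f)\leq|f-\mathbf{1}_A|$ pointwise, so the first fact in \eqref{BV} gives
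$$
\int f(1-f)\leq\|f-\mathbf{1}_A\|_1\leq\eps\Per(A).
$$
Moreover $\omega(x)\leq2r\sup_{B(x,r)}|\nabla f|$ and $\nabla f=(\nabla\rho_\eps)\star\mathbf{1}_A=\rho_\eps\star D\mathbf{1}_A$. The two expressions of $\nabla f$ yield
$$
\omega(x)\leq C\,\frac r\eps,\qquad\quad\omega(x)\leq C\,r\,\eps^{-d}\,|D\mathbf{1}_A|\big(B(x,2\eps)\big).
$$
Integrating the second bound by Fubini's theorem, and then using the first, we get
$$
\|\omega\|_1\leq C\,r\Per(A),\qquad\quad\|\omega\|_2^2\leq C\,\frac{r^2}{\eps}\Per(A).
$$
Proposition~\ref{prop} therefore implies
$$
\|R\mathbf{1}_A\|_1\leq2\|f-\mathbf{1}_A\|_1+\|Rf\|_1\leq C\left(\eps+\frac{t\,r^2}{\xi_*h\,\eps}+(1+t)\,r\right)\Per(A).
$$
We choose $\eps:=r+r\,(t/(\xi_*h))^{1/2}$ and recall that $r=(2+c_0)C_0h$. This gives
\begin{equation}\label{sets}
\|R\mathbf{1}_A\|_1\leq C\,C_0\left(\xi_*^{-1/2}\,t^{1/2}h^{1/2}+th+h\right)\Per(A).
\end{equation}

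\subsection*{General data}

Let $u_0\in BV(\R^d)$. Set $A_\eta:=\{u_0>\eta\}$ for $\eta>0$ and $A_\eta:=\{u_0\leq\eta\}$ for $\eta<0$. Then
$$
u_0=\int_\R\sgn(\eta)\,\mathbf{1}_{A_\eta}\,d\eta,\qquad
\int_\R|A_\eta|\,d\eta=\|u_0\|_1,\qquad
\int_\R\Per(A_\eta)\,d\eta=\|u_0\|_{TV}.
$$
The last identity is the co-area formula, since a set and its complement have the same perimeter. As $R$ is linear and bounded on $L^1(\R^d)$, we have $\|Ru_0\|_1\leq\int_\R\|R\mathbf{1}_{A_\eta}\|_1\,d\eta$. Applying \eqref{sets} for almost every $\eta$ gives \eqref{main}. \qed

\end{document}
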